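# A short proof of semi-strictification for $(\infty,n)$-categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* Chanavat and Hadzihasanovic proved that every weak $(\infty,n)$-category, modelled as a marked directed complex, embeds by an equivalence into a semi-strict one, and that this embedding is the derived unit of a Quillen equivalence. We give a simpler proof of their full theorem, for every $n\le\infty$. Its core is a division lemma for round contexts, proved by a single finite induction, with no calculus of natural equivalences. Algebraic units are obtained by filling one horn for each degenerate cell. The homotopy theory of the semi-strict model is constructed without a Gray product of its objects.

## Introduction

A model of higher categories has to decide which of its laws are equations. Strict models are convenient for computing with diagrams, but they miss some homotopy 3-types [Sim98]. Simpson conjectured that it is enough to weaken the units. Henry proved a version of this for $\infty$-groupoids, in which only *round* diagrams, those shaped like balls, can be composed [Hen18].

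Chanavat and Hadzihasanovic [CH25], following a two-dimensional argument of [Had19], obtained a result for all $n$. Their weak $(\infty,n)$-categories have algebraic units, and composites that merely exist. Their merge-$n$-categories also have a strictly associative composition of round diagrams. They show that freely adding composites gives an equivalence between the two homotopy theories. Theirs is the only proof that we know of.

### Background and main ideas of the proof

Freely adding composites is easy to describe, and we do it as in [CH25]. Most of the difficulty lies in the homotopy theory around this construction. We simplify it in four places.

1. *Division.* To recognise weak $(\infty,n)$-categories as fibrant objects, one must show that surrounding a diagram with equivalences is a bijective operation up to equivalence. For strict $\omega$-categories this is the division lemma of [LMW10]. With weak units, whiskered diagrams have to be padded, as in [CH24a] and [FHM24]. The proof in [CH25] adapts the coinductive calculus of natural equivalences developed in [CH24a]. We show instead, one layer at a time, that bijectivity does not depend on the padding. The interchange law gives a single operation two different layerings, so no naturality has to be checked.
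2. *Units.* In [CH25], the units of a fibrant object come from an infinite sequence of fillers for each degeneracy. We fix one homotopy in advance, and then need one filler.
3. *Transfer.* We lift the path object to the semi-strict side, by a formula. This replaces the construction of a biclosed Gray product there.
4. *Completeness.* We mark a formal composite when the diagram it composes is invertible. Completeness is then read off from the original category, and the auxiliary "essential" $(\infty,n)$-categories of [CH25] are not needed.

Several ideas are borrowed. The plan of comparing unit and counit is that of [Hen18, CH25]. Cancelling an equivalence against its inverse, the formulas for cylinders, and the use of mapping path spaces come from the strict theory [LMW10]. Lemma 1.9 for $K=\varnothing$ is in [CH24b]. Finding units by filling horns has a long simplicial history [RS71, McC13, Ste18], and the doubled cylinder that we use for it is Henry's self-composed span [Hen20].

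### Structure of the article

Part 1 is combinatorial, and Part 2 fixes the homotopical framework. The results that we assume are stated there as (R1)–(R4) and (W1)–(W3). Beyond these we use only standard facts on locally presentable categories, and no result of [CH25]. Parts 3 and 4 treat the weak and the semi-strict model. We define both by operations, and Comments 3.2 and 4.3 check that these are the definitions of [CH25].

Below, $\mathsf F\dashv\mathsf U$ is the free–forgetful adjunction between marked directed complexes and marked merge-complexes. For $X=(X,A)$ we put $\operatorname{St}X=(\mathsf FX,\overline A_{\mathrm{inv}})$, the free merge-complex with its invertible cells marked, and $\sigma_X\colon X\to\mathsf U\operatorname{St}X$ is the inclusion of the generators.

**Theorem** — *Let $n\in\mathbb N\cup\{\infty\}$.*

1. *For each functor $f\colon X\to Y$ of $(\infty,n)$-categories, $\mathsf Ff\colon\operatorname{St}X\to\operatorname{St}Y$ is a semi-strict functor of merge-$n$-categories, and $\mathsf{UF}f\circ\sigma_X=\sigma_Y\circ f$. The maps $\sigma_X,\sigma_Y$ are equivalences of $(\infty,n)$-categories and acyclic cofibrations.*
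2. *$\mathfrak M_n$ and $\mathfrak M_{\mathscr M,n}$ are weak model categories, and $\mathsf F\dashv\mathsf U$ is a Quillen equivalence between them.*
3. *The category of $(\infty,n)$-categories and functors is equivalent to the category of fibrant objects of $\mathfrak M_n$.*
4. *Each morphism of fibrant objects of $\mathfrak M_{\mathscr M,n}$ lifts, along acyclic fibrations over its domain and codomain, to a semi-strict functor of merge-$n$-categories.*
5. *A semi-strict functor is an equivalence exactly when its underlying functor is one.*

## 1. Combinatorial background

### 1.1. Recollections on regular directed complexes

We use the terminology of [Had24], and all regular directed complexes are finite. We write $\Delta^\alpha x$ for the input ($\alpha=-$) or output ($\alpha=+$) faces of $x$, and $\top$ for the greatest element of an atom.

The boundary $\partial_j^\alpha U$ is the closure of the $j$-dimensional elements that are not a $(-\alpha)$-face of anything, together with the maximal elements of lower dimension. It is empty for $j<0$. We put $\partial_jU=\partial_j^-U\cup\partial_j^+U$, and omit $j$ when it is $\dim U-1$. A molecule $U$ is *round* if $\partial_j^-U\cap\partial_j^+U=\partial_{j-1}U$ for all $j<\dim U$. In that case $\langle U\rangle$ is the atom $\partial^-U\Rightarrow\partial^+U$, or the point if $\dim U=0$. The arrow is $\vec I=\{0^-<1>0^+\}$.

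**1.1** (Partial cylinder). Let $K$ be a closed subset of a regular directed complex $P$. Then $\vec I\ltimes_KP$ is obtained from $\vec I\times P$ by collapsing $\vec I\times\{x\}$ to one element for each $x\in K$. Its orientation is
$$\Delta^\alpha(0^\beta,x)=\{0^\beta\}\times\Delta^\alpha x,\qquad \Delta^\alpha(1,x)=\{(0^\alpha,x)\}\cup\{(1,y)\mid y\in\Delta^{-\alpha}x\setminus K\},$$
where the notation $(1,x)$ is reserved for $x\notin K$. The projection to $P$ is $\tau_K$. For $K=\varnothing$ we get the Gray product $\vec I\otimes P$.

**1.2** (Subdivision). A *subdivision* $s\colon P\looparrowright P'$ is an order-preserving map $P'\to P$ with the following property, where $s(Q)$ denotes the preimage of $Q$. For each $x\in P$, the set $s(\mathrm{cl}\{x\})$ is a molecule, and $\partial_j^\alpha s(\mathrm{cl}\{x\})=s(\partial_j^\alpha\mathrm{cl}\{x\})$ for all $j,\alpha$.

We assume the following facts.

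- **(R1)** Isomorphisms of molecules are unique. Atoms are round. If $U$ is a molecule, so is $\partial_j^\alpha U$; it has dimension $\min(j,\dim U)$, and $\partial_i^\beta\partial_j^\alpha U=\partial_i^\beta U$ for $i<j$ [Had24, Chapter 3].
- **(R2)** The pasting $U\#_jV$ is the union of molecules $U,V$ that meet in $\partial_j^+U=\partial_j^-V$. Boundaries and pastings obey the laws of strict $\omega$-categories, the boundary laws holding as equalities of subsets. Every molecule is a pasting of atoms [Had24, Chapters 3–5].
- **(R3)** If $U$ is a molecule, so is $\vec I\ltimes_KU$. It is round if $U$ is round and $K\subseteq\partial U$ [CH24a, Lemma 1.20].
- **(R4)** Subdivisions compose, and restrict to closed subsets. They take molecules to molecules, preserving dimension, boundaries, pastings and roundness [Had24, Section 6.3].

Roundness is a condition on boundaries. So $\partial_m^-U$ is round if and only if $\partial_m^+U$ is, and both are round when $U$ is. Moreover, if $U$ is round of dimension $m$ and $\dim V\le m$, then $U\#_{m-1}V$ is round, because $\partial^-U\cap\partial_{m-1}^+V\subseteq\partial^-U\cap\partial^+U$. The same holds for $V\#_{m-1}U$.

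### 1.2. Diagrams and contexts

**1.3** (Marked directed complex). A *directed complex* is a presheaf $X$ on atoms and embeddings. A *diagram* of shape $P$ is a morphism $P\to X$, that is, a compatible family of cells. It is a *pasting diagram*, a *round diagram* or a *cell* when $P$ is a molecule, a round molecule or an atom. A *marked directed complex* also has a set of *marked* cells of positive dimension, which morphisms must preserve. We write $X^\flat$ for $X$ with nothing marked.

A pasting diagram is *$m$-marked* if it has dimension at most $m$ and all its $m$-cells are marked. A round diagram of dimension $m>0$ is *marked* if it is $m$-marked. We write types as $u\to v$ for pasting diagrams and $u\Rightarrow v$ for cells. In a discussion of $m$-dimensional diagrams, $\#$ means $\#_{m-1}$.

A *$k$-sphere* is a diagram $b\colon\partial U\to X$ with $U$ a $k$-dimensional atom. For $j<k$, its restriction to $\partial_j^\alpha U$ is $b_j^\alpha$.

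**1.4** (Context). Let $b$ be a $k$-sphere and $j\le k$. A *$j$-context* $E$ on $b$ is a sequence of *layers* $(\ell_i,r_i)_{i=1}^j$, where $\ell_i,r_i$ are pasting diagrams of dimension at most $i$, such that
$$E_0(a)=a,\qquad E_i(a)=\ell_i\,\#_{i-1}\,E_{i-1}(a)\,\#_{i-1}\,r_i$$
is defined for a formally adjoined cell $a$ with boundary $b$. The operation $E=E_j$ then applies to every pasting diagram with the same $(j-1)$-boundaries as $a$.

An entry of the $i$-th layer is *trivial* if it has dimension less than $i$. The context is *marked* if each $\ell_i,r_i$ is $i$-marked. It is *round* if $E(a)$ is round for a round $j$-dimensional $a$; this depends only on the boundary of $a$. For a round $k$-context, $Eb$ is the sphere bounding $E(a)$.

**Lemma 1.5** —

1. *Let $E$ be a $j$-context and $\dim\ell\le i\le j$. If $\ell\,\#_{i-1}E(-)$ is defined, it is a $j$-context with the same first $i-1$ layers as $E$ and with $i$-th layer $(\ell\,\#_{i-1}\ell_i,r_i)$. It is marked if $E$ is marked and $\ell$ is $i$-marked. The same holds on the right. In particular, contexts compose.*
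2. *If $E$ is round, so is each $E_i$.*
3. *A pasting diagram of dimension $m>0$ has the form $D^1(c_1)\#\cdots\#D^p(c_p)$, where the $c_i$ are its $m$-cells and the $D^i$ are $(m-1)$-contexts.*

*Proof.* By interchange, $\ell\,\#_{i-1}-$ distributes over the layers above the $i$-th, and it adds no cells of their top dimension. This gives (1). For (2), the boundaries of $E_i(a)$ below dimension $i$ are those of $E(a)$. For (3), write the diagram as a pasting of cells. Interchange moves all occurrences of $\#_{m-1}$ to the outside, leaving one $m$-cell in each factor, and (1) applies. ∎

**1.6** (Marked horn). Let $U$ be a marked atom with $\top$ marked, and let $x\in\Delta^\alpha\top$. The pair $(U,x)$ is a *marked horn* if

- $\partial^\alpha U=E(\mathrm{cl}\{x\})$ for a marked $(\dim x)$-context $E$, and
- $x$ is marked exactly when every element of $\Delta^{-\alpha}\top$ is.

We identify it with the inclusion of $\Lambda_U^x=U\setminus\{\top,x\}$ into $U$. The context $E$ is round and lies in $\Lambda_U^x$.

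### 1.3. Cylinders

Fix a closed $K\subseteq P$. For closed $Q\subseteq P$, let $\mathsf CQ$ and $Q^\alpha$ be the images of $\vec I\times Q$ and $\{0^\alpha\}\times Q$ in $\vec I\ltimes_KP$. For a molecule $Q$, put
$$\mathsf W_j^\alpha Q=Q^\alpha\cup\mathsf C\partial_{j-1}^{-\alpha}Q.$$

**Lemma 1.7** — *Let $Q\subseteq P$ be a molecule.*

1. *$\partial_m^\alpha\mathsf CQ=\mathsf W_m^\alpha\partial_m^\alpha Q$.*
2. *$\mathsf W_{j+1}^-Q=\mathsf W_j^-Q\,\#_j\,\mathsf C\partial_j^+Q$ and $\mathsf W_{j+1}^+Q=\mathsf C\partial_j^-Q\,\#_j\,\mathsf W_j^+Q$. Moreover, $\partial_m^\beta\mathsf W_j^\alpha Q=\mathsf W_j^\alpha\partial_m^\beta Q$ for $m\ge j$.*
3. *If $Q=L\,\#_{i-1}V$ with $\dim L\le i$, then*
$$\mathsf CQ=(\mathsf W_{i-1}^-L\,\#_{i-1}\,\mathsf CV)\ \#_i\ (\mathsf CL\,\#_{i-1}\,\mathsf W_{i-1}^+\partial_i^+V).$$
*Reversing all orientations gives a formula for $Q=V\#_{i-1}R$.*

*Proof.* (1) Consider the $m$-dimensional elements of $\mathsf CQ$ that are not $(-\alpha)$-faces. By Definition 1.1, they are the $(0^\alpha,x)$ with $x$ not a $(-\alpha)$-face in $Q$, and the $(1,x)$ with $x$ not an $\alpha$-face in $Q$. The maximal elements of $\mathsf CQ$ are the tops of the fibres over maximal elements of $Q$. Taking closures gives $(\partial_m^\alpha Q)^\alpha\cup\mathsf C\partial_{m-1}^{-\alpha}Q$. Here the part of the second term over $K$ is already contained in the first.

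(2) We use induction on $j$, starting from $\mathsf W_0^\alpha Q=Q^\alpha$. The molecules $\mathsf W_j^-Q$ and $\mathsf C\partial_j^+Q$ cover $\mathsf W_{j+1}^-Q$ and meet in $\mathsf W_j^-\partial_j^+Q$. This is the output $j$-boundary of the first by induction, and the input $j$-boundary of the second by (1). The boundary formula for $j+1$ then follows from (R2). The other sign is dual.

(3) Let $N=L\cap V$. The factors of the two inner pastings meet in $\mathsf W_{i-1}^-N$ and in $\mathsf W_{i-1}^+N$, which are the required boundaries by (1) and (2). These two pastings are the sets $L^-\cup\mathsf CV$ and $\mathsf CL\cup(\partial_i^+V)^+$. They cover $\mathsf CQ$ and meet in $L^-\cup\mathsf CN\cup(\partial_i^+V)^+$. By (1), (2) and (R2), this is the output $i$-boundary of the first and the input $i$-boundary of the second. ∎

If $P$ is marked, we mark in $\vec I\ltimes_KP$ every $(1,x)$ and the copies of the marked elements of $P$.

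**1.8** (Side contexts). Let $V$ be round of dimension $k$ and $K\subseteq\partial V$. By Lemma 1.7,
$$\partial^-\mathsf CV=G(V^-),\qquad\partial^+\mathsf CV=H(V^+),$$
where the $i$-th layer of $G$ is $(\text{trivial},\mathsf C\partial_{i-1}^+V)$ and that of $H$ is $(\mathsf C\partial_{i-1}^-V,\text{trivial})$. We call $G,H$ the *side contexts*. They are marked, round by (R3), and contained in $\mathsf C\partial V$.

**Lemma 1.9** —

1. *For every marked atom $V$, the pair $(\vec I\otimes V,(0^\alpha,\top))$ is a marked horn.*
2. *If $(U,x)$ is a marked horn and $K\subseteq\Lambda_U^x$ is closed, then $(\vec I\ltimes_KU,(1,x))$ is a marked horn.*

*Proof.* For (1), use the side contexts. The faces opposite to $(0^\alpha,\top)$ are $(0^{-\alpha},\top)$ and cells $(1,y)$, so the condition on markings holds.

For (2), let $x\in\Delta^\alpha\top$ have dimension $k$. We reach $\partial^\alpha U$ from $\mathrm{cl}\{x\}$ by pasting $i$-marked molecules along $(i-1)$-boundaries, with $i\le k$. By Lemma 1.7(3), each such step changes the cylinder by one pasting of an $i$-marked molecule along $i-1$, and one pasting of an $(i+1)$-marked molecule along $i$.

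Next, $\partial^{-\alpha}\mathsf CU$ is a pasting along $k$ of $\mathsf C\partial^\alpha U$ and $\mathsf W_k^{-\alpha}U$. The latter is $(k+1)$-marked because $\top$ is marked. By Lemma 1.5(1), $\partial^{-\alpha}\mathsf CU$ is therefore a marked context around $\mathrm{cl}\{(1,x)\}$. Finally, $(1,x)$ and all the faces opposite to it are marked. ∎

The next fact is a form of the freeness of collapses in [CH25].

**Lemma 1.10** — *An atom has the form $\vec I\ltimes_KV$, with $V$ an atom and $K\subseteq\partial V$, in at most one way.*

*Proof.* Among the input faces of $(1,\top)$, each $(1,x)$ has an input face $(0^-,x)$ that is an output face of $(0^-,\top)$. On the other hand, no input face of $(0^-,\top)$ is an output face of any $(1,x)$. This characterises $(0^-,\top)$, and dually $(0^+,\top)$. Their closures are copies of $V$ that meet in $K$, and we conclude by (R1). ∎

### 1.4. Subdivisions

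**Lemma 1.11** —

1. *Let $U$ be an atom and $W$ a round molecule of the same dimension. A subdivision $\partial U\looparrowright\partial W$ taking each $\partial^\alpha U$ to $\partial^\alpha W$ extends uniquely to $U\looparrowright W$.*
2. *Every subdivision $r$ of $\partial U$ extends to a subdivision of atoms $U\looparrowright V$.*
3. *Subdivisions of the atoms $\mathrm{cl}\{x\}$ of $P$ that agree on overlaps glue uniquely to a subdivision of $P$.*
4. *A subdivision $s\colon P\looparrowright P'$ induces a subdivision $\vec I\ltimes s\colon\vec I\ltimes_KP\looparrowright\vec I\ltimes_{s(K)}P'$, functorially in $s$.*

*Proof.* In (1), the interior of $W$ must be sent to $\top$, and this defines a subdivision. For (2), apply (1) to $V=(r(\partial^-U)\Rightarrow r(\partial^+U))$, which exists by (R4). In (3), the identifications on overlaps are unique by (R1), and the conditions to be checked concern one atom at a time. In (4), the evident map has preimages $(sQ)^\alpha$ and $\mathsf C(sQ)$ over $Q^\alpha$ and $\mathsf CQ$. So the claim follows from (R3), (R4) and Lemma 1.7(1). ∎

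## 2. Homotopy-theoretic background

### 2.1. Recollections on weak model categories

Let $I,J$ be sets of morphisms in a locally presentable category, and write $\mathrm l$ and $\mathrm r$ for left and right lifting classes. An object is *cofibrant* if the map to it from the initial object is in $\mathrm l(\mathrm r(I))$. A *cofibration* is a map in $\mathrm l(\mathrm r(I))$ with cofibrant domain. Dually, *fibrant* objects and *fibrations* are defined by $\mathrm r(J)$, fibrations having fibrant codomain. A cofibration is *acyclic* if it lifts against all fibrations, and dually.

We assume the following results of [Hen20]. The symbol $\Box$ denotes the pushout-product.

- **(W1)** Let $\mathsf I\dashv\mathsf P$ be endofunctors with transformations $\iota^\pm\colon\mathrm{Id}\to\mathsf I$, and suppose that $J$ consists of cofibrations. Suppose that, for $i\in I$ and $j\in J$, the map $(\iota^-,\iota^+)\Box i$ is in $\mathrm l(\mathrm r(I))$, while $\iota^\pm\Box i$ and $(\iota^-,\iota^+)\Box j$ lift against fibrations. Then the cofibrations and fibrations form a weak model structure (Theorem 3.0.5, with the self-composed span as cylinder). By transposition, for fibrant $Y$ the map $(\pi^-,\pi^+)\colon\mathsf PY\to Y\times Y$ is a fibration and each $\pi^\alpha$ is an acyclic fibration.
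- **(W2)** A weak model category has a homotopy category, and the maps that become invertible there are the *equivalences*. A cofibration or fibration is an equivalence exactly when it is acyclic (Theorem 2.2.6, Proposition 2.2.10).
- **(W3)** An adjunction whose left adjoint preserves cofibrations and whose right adjoint preserves fibrations induces an adjunction of homotopy categories. If the derived unit and counit are equivalences, it is a Quillen equivalence. The right adjoint then preserves and reflects equivalences between fibrant objects (Propositions 2.4.3 and 2.4.5).

### 2.2. Generating sets

**2.1** (Cylinder and path object). For a marked directed complex $X$, let $\mathsf IX$ have cells $(0^\pm,u)$ and $(1,u)$, for $u$ a cell of $X$, with faces as in Definition 1.1. We mark every $(1,u)$, and we mark $(0^\pm,u)$ when $u$ is marked. The $\iota^\pm$ are the two ends. The right adjoint $\mathsf PY$ has as cells of shape $U$ the morphisms $\mathsf IU^\flat\to Y$, and such a cell is marked when both its ends are.

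**2.2** (The sets $I$ and $J_n$). The set $I$ consists of the inclusions $\partial U^\flat\to U^\flat$ of atoms and, for $\dim U>0$, the maps $\mathsf m_U$ from $U^\flat$ that mark $\top$. Every monomorphism is a cofibration, as one sees by attaching cells and then marking them. The set $J_n$ consists of

- the marked horns;
- the maps $\mathsf m_U$ with $\dim U>n$;
- the *saturations*, defined as follows. Take atoms $U,V,W$ of the same positive dimension with $U\#V\#W$ defined. Attach $\langle U\#V\rangle\Rightarrow U\#V$ and $V\#W\Rightarrow\langle V\#W\rangle$, and mark the four new cells. The saturation is the map that also marks the tops of $U,V,W$.

We write $\mathfrak M_n$ for marked directed complexes with the resulting cofibrations and fibrations.

A *marking* is a map that only enlarges the set of marked cells. It is epic, so it lifts against all fibrations as soon as every map from its domain to a fibrant object extends along it.

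## 3. A weak model

### 3.1. Inflate-complexes and $(\infty,n)$-categories

**3.1** (Marked inflate-complex). An *inflate-complex* is a directed complex with a diagram $u\tau_K$ of shape $\vec I\ltimes_KP$ for each diagram $u$ of shape $P$ and closed $K\subseteq P$. These must restrict to $u$ at both ends, and be compatible with restriction to cells. It suffices to specify them for cells $u$. In a *marked inflate-complex*, the cells $(1,x)$ of every $u\tau_K$ are marked. The *unit* on a round diagram $u$ of shape $U$ is the marked round diagram $\varepsilon u=u\tau_{\partial U}\colon u\to u$.

*Comment 3.2* — In [CH25], an inflate-complex amounts to a presheaf on the category of atoms whose maps are composites of projections $\tau_K$ followed by an embedding. By Lemma 1.10, such a factorisation is unique. The only relations are therefore those that move an embedding past a $\tau_K$, and these are the conditions of Definition 3.1.

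**3.3** (Marked-equivalence). For parallel round diagrams, write $u\leadsto v$ if there is a marked round diagram $u\to v$. Write $u\simeq v$ if $u\leadsto v$ and $v\leadsto u$. In a marked inflate-complex, a round diagram $e\colon u\to v$ is *invertible* if there is a round $e^*$ with $e\#e^*\simeq\varepsilon u$ and $e^*\#e\simeq\varepsilon v$.

Let $u,v$ have dimension $m$. Any $(m+1)$-marked pasting diagram $h\colon u\to v$ shows that $u\leadsto v$, since $\varepsilon u\#h$ is marked and round. Hence $\leadsto$ is a preorder, and it is preserved by every round $m$-context, marked or not.

We also have the unitors of [CH24a]. Let $a$ be round of dimension $m>0$, let $D$ be an $(m-1)$-context, and let $v$ be round of dimension $m-1$. Then
$$a\leadsto D(\varepsilon v)\#a\ \text{ if }\partial^-a=D(v),\qquad a\#D(\varepsilon v)\leadsto a\ \text{ if }\partial^+a=D(v).\tag{U}$$
Indeed, let $K$ be the boundary of the shape of $a$, with the interior of $v$ removed. This is closed by roundness, and $a\tau_K$ has the required type by Lemma 1.7.

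**3.4** ($(\infty,n)$-category). An *$(\infty,n)$-category* is a marked inflate-complex in which

- every round diagram is marked-equivalent to a cell;
- the marked cells are exactly the invertible cells (*completeness*);
- every cell of dimension $>n$ is marked.

A *functor* is a morphism of the underlying marked directed complexes.

Call a marked inflate-complex *reversible* if for each marked cell $u\Rightarrow v$ there is a marked cell $v\Rightarrow u$.

**Lemma 3.5** — *Let $X$ be reversible and $m>0$.*

1. *The relations $\leadsto$ and $\simeq$ coincide.*
2. *There is a category $\mathsf h_mX$ whose objects are the round $(m-1)$-diagrams and whose morphisms are the $\simeq$-classes of round $m$-diagrams. Each pasting diagram $d\colon u\to v$ of dimension at most $m$ between objects has a class $[d]$, that of $\varepsilon u\#d$. We have $[d\#d']=[d][d']$, in diagrammatic order.*
3. *A round $(m-1)$-context $D$ induces a functor $[a]\mapsto[D(a)]$ on the full subcategory of objects to which it applies.*

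*Proof.* For (1), decompose a marked round diagram by Lemma 1.5(3), reverse each top cell, and paste the factors in the opposite order. Now (U) holds up to $\simeq$. With $D$ the identity, it shows that units are identities and that a unit in the middle of a pasting can be dropped, which gives (2). In (3), $D$ preserves $\simeq$ because $\varepsilon\#D(-)$ is a round $m$-context. It preserves composition by interchange, and identities by (U). ∎

**Lemma 3.6** — *An $(\infty,n)$-category $X$ is reversible. Moreover:*

1. *every $m$-marked pasting diagram between objects of $\mathsf h_mX$ has an invertible class;*
2. *a round diagram of positive dimension is invertible exactly when it is marked-equivalent to a marked cell;*
3. *if $u\simeq v$, there is a marked cell $u\Rightarrow v$.*

*Proof.* Invertibility is invariant under $\simeq$. So (2) follows from the first two axioms. Applying it to an inverse of a marked cell shows that $X$ is reversible. Now (1) follows from Lemma 1.5(3) and Lemma 3.5, since functors preserve isomorphisms. Finally, (3) follows from (1) and (2). ∎

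By (2), functors preserve invertibility. We say "equivalent" for $\simeq$ from now on.

### 3.2. Division

For a $k$-sphere $b$, let $\operatorname{Fill}(b)$ be the set of $\simeq$-classes of round $k$-diagrams with boundary $b$.

**Theorem 3.7** (Division) — *Let $E$ be a marked round $k$-context on a $k$-sphere $b$ in an $(\infty,n)$-category. Then $E\colon\operatorname{Fill}(b)\to\operatorname{Fill}(Eb)$ is a bijection. If $k>0$, then $a$ is invertible if and only if $E(a)$ is.*

*Proof.* In this proof all contexts are marked and round, and $k$ is fixed. Call a $k$-context *bijective* if it induces a bijection. We prove the following by descending induction on $j$.

> $(Q_j)$ If two $k$-contexts on the same $k$-sphere have the same first $j$ layers, and one of them is bijective, then so is the other.

The statement $(Q_k)$ is trivial. The statement $(Q_0)$ gives the first claim, by comparison with the identity context.

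Assume $(Q_j)$, with $j>0$. A $j$-context $D$ with $j<k$ extends to the $(j+1)$-context $\varepsilon(Db_j^-)\,\#_j\,D(-)$. Repeating this *padding*, we can extend $D$ to a $k$-context. Call $D$ *good* if its extensions to $k$-contexts are bijective. By $(Q_j)$, it suffices that one of them is.

*Step 1: on every $k$-sphere $b$, the $j$-context $\varepsilon b_{j-1}^-\,\#-\#\,\varepsilon b_{j-1}^+$ is good.*

Let $a$ be round of shape $V$ with boundary $b$, and let $K=\partial_{j-1}^+V$. The diagram $a\tau_K$ shows that $G(a)\simeq H(a)$, where the side contexts $G,H$ depend only on $b$. The first $j$ layers of $G$ are trivial, so $G$ is bijective by $(Q_j)$. Hence $H$ is bijective.

The first $j-1$ layers of $H$ are trivial. Its $j$-th layer is $(\varepsilon b_{j-1}^-,\text{trivial})$, because $K\cap\partial_{j-1}^-V=\partial_{j-2}V$. So $\varepsilon b_{j-1}^-\#-$ is good. Dually, $-\#\varepsilon b_{j-1}^+$ is good on every sphere, and we compose the two.

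*Step 2: let $D,D'$ be $j$-contexts with the same first $j-1$ layers, whose $j$-th layers $(\ell,r)$ and $(\ell',r')$ are round and satisfy $\ell\simeq\ell'$ and $r\simeq r'$. Then $D$ is good if and only if $D'$ is.*

If $j=k$, they induce the same map. Otherwise, choose marked cells $p\colon\ell\Rightarrow\ell'$ and $q\colon r\Rightarrow r'$, and put
$$Z(a)=p\,\#_{j-1}\,D_{j-1}(a)\,\#_{j-1}\,q.$$
By interchange,
$$Z(a)=D(a)\,\#_j\,Z(b_j^+)=Z(b_j^-)\,\#_j\,D'(a),$$
and the diagrams $Z(b_j^\pm)$ are $(j+1)$-marked. So the single operation $\varepsilon(Db_j^-)\,\#_j\,Z(-)$ is a $(j+1)$-context in two ways, one extending $D$ and the other extending $D'$. Padding it gives a common extension of $D$ and $D'$.

*Step 3: $(Q_{j-1})$ holds.*

Let $E$ be a $k$-context on $b$, with $j$-th layer $(\ell,r)$. By Lemma 3.6, there are marked cells $\ell^*,r^*$ representing the inverses of $[\ell],[r]$. Let $E^*$ be a $k$-context on $Eb$ that extends $\ell^*\#-\#r^*$. By Lemma 1.5(1), the composite $E^*E$ has the same first $j-1$ layers as $E$, and its $j$-th layer is $(\ell^*\#\ell,\ r\#r^*)$. Both entries are round and equivalent to units. By Step 2,
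$$E^*E\text{ is bijective}\iff\varepsilon\#E_{j-1}(-)\#\varepsilon\text{ is good}.\tag{$*$}$$

Suppose first that the first $j-1$ layers of $E$ are trivial. Then $E^*E$ is bijective by Step 1, so $E$ is injective and $E^*$ is surjective. The context $E^*$ is of the same kind as $E$, so it is injective too. Thus $E^*$ is bijective, and so is $E$.

For general $E$, the case just treated shows that $E^*$ is bijective. So $E$ is bijective exactly when $E^*E$ is. By $(*)$, this depends only on $b$ and the first $j-1$ layers of $E$. This completes the induction.

For the second claim, we have $[E(a)]=[\ell_k][E_{k-1}(a)][r_k]$, and the outer factors are invertible. The functor induced by $E_{k-1}$ acts on each hom-set by a $k$-context $\varepsilon\#E_{k-1}(-)$. By the first claim it is fully faithful, so it preserves and reflects isomorphisms. ∎

### 3.3. Fibrant objects

**Proposition 3.8** — *A marked directed complex $X$ with fillers for all marked horns admits a structure of marked inflate-complex.*

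*Proof.* Using Lemma 1.9(1) one cell at a time, choose $h\colon\mathsf IX^\flat\to X$ that is the identity on the $0^+$ end. For a cell $u$ of shape $V$, let $h_u$ be its restriction to $\mathsf IV^\flat$. For closed $K\subseteq V$, put
$$Z(V,K)=\vec I\ltimes_{K'}\mathsf IV^\flat,\qquad K'=(\{0^-\}\times V)\cup(\vec I\times K).$$
This consists of two copies of $\mathsf IV^\flat$ glued along $K'$, together with two marked cells $(1,(0^+,x))$ and $(1,(1,x))$ for each $x\notin K$. The part lying over $\{0^+\}\times V$ is $\vec I\ltimes_KV$.

By induction on $\dim V$, we construct morphisms $z(u,K)\colon Z(V,K)\to X$. We require that $z(u,K)$ restricts to $h_u$ on both copies, and to $z(u|_{\mathrm{cl}\{x\}},K\cap\mathrm{cl}\{x\})$ over each $x<\top$. If $K=V$, this determines it. Otherwise it determines it except on $(1,(0^+,\top))$ and $(1,(1,\top))$. What is prescribed is then a marked horn, by Lemma 1.9(2) applied to the horn $(\mathsf IV^\flat,(0^+,\top))$. Choose a filler.

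Let $u\tau_K$ be the restriction of $z(u,K)$ to $\vec I\ltimes_KV$. It has both ends equal to $u$, it is compatible with faces, and its cells $(1,x)$ are marked. ∎

**Theorem 3.9** — *A marked directed complex is fibrant in $\mathfrak M_n$ if and only if it underlies an $(\infty,n)$-category.*

*Proof.* Let $X$ be fibrant, and give it units by Proposition 3.8. For a round diagram $u$, filling the horn $u\Rightarrow x$ gives a marked cell from $u$ to a cell, and the latter is marked if $u$ is. For a marked cell $e\colon u\Rightarrow v$, filling the horn $e\#x\Rightarrow\varepsilon u$ gives a marked cell $e^*\colon v\Rightarrow u$ with $e\#e^*\leadsto\varepsilon u$.

So $X$ is reversible, and by Lemma 3.5 every round diagram is equivalent to a cell. Every marked cell has a one-sided inverse that is again a marked cell, so it is invertible.

Conversely, let $e$ be an invertible cell, and let the cell $c$ represent its inverse. Then $c\#e$ and $e\#c$ are equivalent to units, hence to marked cells. The witnesses can be replaced with marked cells by the first horn. The saturation on $(c,e,c)$ now shows that $e$ is marked. Cells of dimension $>n$ are marked by the definition of $J_n$.

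Now let $X$ be an $(\infty,n)$-category. A marked horn in $X$ gives a marked round context $E$ and a round diagram $w$. By Theorem 3.7, there is a cell $a$ with $E(a)\simeq w$, and $a$ is marked if $w$ is. A marked cell between $E(a)$ and $w$, in the required direction, is a filler.

For a saturation, we are given cells $u,v,w$ such that $[u][v]$ and $[v][w]$ are isomorphisms. Then $[u],[v],[w]$ are isomorphisms, so the three cells are marked. The remaining maps of $J_n$ are covered by the last axiom. ∎

**Theorem 3.10** — *$\mathfrak M_n$ is a weak model category.*

*Proof.* We check the hypotheses of (W1). The maps of $J_n$ are monomorphisms. The pushout-product of $(\iota^-,\iota^+)$ with a boundary inclusion is a monomorphism, and with a marking it is an isomorphism. With a marked horn it is a marked horn, by Lemma 1.9(2). The pushout-product of $\iota^\alpha$ with a boundary inclusion is a marked horn, by Lemma 1.9(1).

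There remain the markings $\iota^\alpha\Box\mathsf m_U$. For these we need the following statement.

> $(\dagger)$ If $X$ is fibrant and one end of $\gamma\colon\mathsf IU^\flat\to X$ is marked, then so is the other.

Let $u,v$ be the ends. Then $G(u)\simeq H(v)$ for the side contexts of $\gamma$. By Theorems 3.9 and 3.7, $u$ is invertible if and only if $v$ is, and completeness gives $(\dagger)$. ∎

### 3.4. Equivalences of $(\infty,n)$-categories

**3.11** (Essential acyclic fibration). A functor $f\colon X\to Y$ is *essentially surjective* if, for every sphere $b$ in $X$ and every cell $v$ with boundary $fb$, there is a cell $u$ with boundary $b$ and $fu\simeq v$. It is an *essential acyclic fibration* if, in addition, $u$ can be taken marked whenever $v$ is marked.

The next theorem shows that the two meanings of "equivalence of $(\infty,n)$-categories" agree.

**Theorem 3.12** — *A functor $f\colon X\to Y$ is an equivalence in $\mathfrak M_n$ if and only if it is an essential acyclic fibration.*

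*Proof.* First, $f$ is an essential acyclic fibration if and only if it is essentially surjective and reflects marked cells. The "if" part is clear from completeness. For the converse, suppose $fu$ is marked. There is a marked $u'$ parallel to $u$ and a marked cell $fu'\Rightarrow fu$. This yields a marked cell $u'\Rightarrow u$, so $u$ is marked.

Let $P_f$ be the pullback of $\pi^-\colon\mathsf PY\to Y$ along $f$. Its projection to $X$ is an acyclic fibration, and $\pi^+$ induces a fibration $p\colon P_f\to Y$. The assignment $u\mapsto(u,(fu)\tau_\varnothing)$ is a section of the projection, and its composite with $p$ is $f$. By (W2), $f$ is an equivalence exactly when $p$ lifts against $I$.

A lifting problem for $p$ against $\partial U\to U$ consists of a sphere $b$ in $X$, a cell $v$ in $Y$, and a morphism $\beta\colon\mathsf I\partial U^\flat\to Y$ with ends $fb$ and $\partial v$. Let $G,H$ be the side contexts given by $\beta$. A solution is a cell $u$ with boundary $b$, together with a marked cell $G(fu)\Rightarrow H(v)$.

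By Theorem 3.7, there is a unique class $w\in\operatorname{Fill}(fb)$ with $G(w)\simeq H(v)$. So the problem has a solution exactly when $w$ contains some $fu$. Every class arises in this way: represent it by a cell $v$ and take $\beta=(fb)\tau_\varnothing$. Thus $p$ lifts against boundary inclusions exactly when $f$ is essentially surjective.

Finally, $p$ lifts against the $\mathsf m_U$ exactly when, for each cell $(u,\gamma)$ of $P_f$ whose image under $p$ is marked, $u$ is marked. By $(\dagger)$, and by taking $\gamma=(fu)\tau_\varnothing$, this says that $f$ reflects marked cells. ∎

## 4. A semi-strict model

### 4.1. Merge-complexes

**4.1** (Marked merge-complex). A *merge-complex* is a directed complex with a diagram $us$ of shape $P$ for each subdivision $s\colon P\looparrowright P'$ and diagram $u$ of shape $P'$. This action is functorial, is compatible with isomorphisms and with restriction to closed subsets, and satisfies:

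> **(M)** For each subdivision of atoms $t\colon U\looparrowright V$ and each sphere $b$ of shape $\partial V$, the map $v\mapsto vt$ is a bijection from cells with boundary $b$ to cells with boundary $bt$.

A *marked merge-complex* has a set of marked cells satisfying two conditions, for every subdivision $s\colon U\looparrowright W$ of an atom:

- **(a)** if $u$ is a marked round diagram of shape $W$, then $us$ is marked;
- **(b)** if $W$ is an atom and $us$ is marked, then $u$ is marked.

Morphisms preserve the action and the marked cells.

**4.2** (Merge-$n$-category). A *marked merge-inflate-complex* is a marked merge-complex that is also a marked inflate-complex, in such a way that
$$(us)\tau_K=(u\tau_{s(K)})(\vec I\ltimes s).$$
It is a *merge-$n$-category* if it is complete and its cells of dimension $>n$ are marked. A *semi-strict functor* is a morphism of the underlying marked merge-complexes.

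*Comment 4.3* — In [CH25], a merge-complex is a presheaf for subdivisions and local embeddings that sends two kinds of colimit to limits. The first kind, the empty complex and cell attachments, makes it a directed complex with an action as above.

The second kind concerns the subdivision $P\looparrowright P[W/x]$ that replaces $\mathrm{cl}\{x\}=\langle W\rangle$ with a round molecule $W$ and divides no other cell. It exists by Lemma 1.11. The condition is that a diagram of shape $P[W/x]$ is the same as a pair of diagrams of shapes $P$ and $W$ agreeing on $\langle W\rangle$.

This condition follows from (M), by extending over the cells of $P\setminus\mathrm{cl}\{x\}$ in order of dimension. Conversely, for $x\in\partial U$, the condition for $P=U$ and for $P=\partial U$ gives (M) for $U\looparrowright U[W/x]$. Every subdivision of atoms is a composite of such replacements, one for each cell of $\partial U$ in order of dimension.

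For merge-inflate-complexes, the presheaf definition also asks that collapses and subdivisions commute by pullback. This can be tested on cells and on one $\tau_K$ at a time, where it is the equation of Definition 4.2.

**Lemma 4.4** — *A merge-$n$-category is an $(\infty,n)$-category.*

*Proof.* We recall the argument of [Had19, CH25]. Let $u$ be round of shape $U$. Lemma 1.11(1) gives $s\colon\langle U\rangle\looparrowright U$. It also gives a subdivision $t$ from $U\Rightarrow\langle U\rangle$ to $\vec I\ltimes_{\partial U}U$ that is the identity on the input and $s$ on the output. By (a), $(\varepsilon u)t$ is a marked cell $u\Rightarrow us$. Symmetrically there is a marked cell $us\Rightarrow u$, so $u$ is equivalent to the cell $us$. ∎

For a directed complex $X$, let the diagrams of shape $P$ in $\mathsf FX$ be the pairs $d=[u,s]$, with $s\colon P\looparrowright P'$ and $u\colon P'\to X$, taken up to isomorphism of $P'$. By Lemma 1.11(3), this defines a directed complex. Put
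$$|d|=u,\qquad [u,s]t=[u,st],\qquad\sigma u=[u,\mathrm{id}].$$
By (R4), $|-|$ takes pasting diagrams to pasting diagrams, preserving dimension, boundaries, pastings and roundness.

**Lemma 4.5** — *Let $X$ be a marked directed complex with set of marked cells $A$.*

1. *If $b$ is a sphere in $\mathsf FX$ and $w$ is a round diagram with boundary $|b|$, there is a unique cell $\tilde w$ with boundary $b$ and $|\tilde w|=w$.*
2. *With the marking $\overline A=\{c\mid |c|\text{ is marked}\}$, the complex $\mathsf FX$ is the free marked merge-complex on $X$.*
3. *If $X$ is a marked inflate-complex, then $\mathsf FX$ is a marked merge-inflate-complex, and $|\varepsilon d|=\varepsilon|d|$.*

*Proof.* Part (1) is Lemma 1.11(1). It identifies both sides of (M) with the set of round diagrams bounded by $|b|$, so (M) holds. A round diagram $d$ has all its top cells in $\overline A$ exactly when $|d|$ is marked, and $|ds|=|d|$. This gives (a) and (b). Since $[u,s]=(\sigma u)s$, a map $g\colon X\to\mathsf UY$ has the unique extension $[u,s]\mapsto(gu)s$, which preserves marked cells by (a).

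For (3), put $[u,s]\tau_K=[u\tau_{s(K)},\vec I\ltimes s]$. The axioms follow from those of $X$ and the functoriality of $\vec I\ltimes-$. ∎

### 4.2. Weak model structures on marked merge-complexes

Marked merge-complexes are the models of a finitary limit theory, so their category is locally finitely presentable [AR94]. The functor $\mathsf U$ preserves limits and filtered colimits, and reflects isomorphisms. Let $\mathfrak M_{\mathscr M,n}$ have the cofibrations and fibrations determined by $\mathsf FI$ and $\mathsf FJ_n$. By adjunction, $p$ is a fibration exactly when $\mathsf Up$ is.

**Theorem 4.6** — *$\mathfrak M_{\mathscr M,n}$ is a weak model category, and $\mathsf F\dashv\mathsf U$ is a Quillen adjunction.*

*Proof.* Let $Y$ be a marked merge-complex. A diagram of shape $Q$ in $\mathsf{PU}Y$ is a diagram $\gamma\colon\vec I\otimes Q\to Y$ whose cells $(1,x)$ are marked. Let subdivisions act by $\gamma s=\gamma(\vec I\otimes s)$. The cells $(1,x)$ of $\gamma s$ are marked by (a).

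To check (M) for a subdivision of atoms $t$, apply (M) in $Y$ to $t$ at each end, and then to $\vec I\otimes t$. The top cell obtained is marked by (b). Conditions (a) and (b) for $\mathsf{PU}Y$ are checked at the two ends. So $\mathsf P$ and $\pi^\pm$ lift to marked merge-complexes, with $\mathsf{UP}=\mathsf{PU}$.

The lifted functor preserves limits and filtered colimits, so it has a left adjoint $\mathsf I'$. Moreover $\mathsf I'\mathsf F\cong\mathsf{FI}$, compatibly with $\iota^\pm$. Hence the pushout-products in (W1) are the images under $\mathsf F$ of those in Theorem 3.10. By adjunction, $\mathsf F$ preserves cofibrations and the property of lifting against fibrations. So (W1) applies. ∎

### 4.3. Semi-strictification

Let $X$ be an $(\infty,n)$-category with set of marked cells $A$. Let $\overline A_{\mathrm{inv}}$ be the set of invertible cells of $(\mathsf FX,\overline A)$, and put $\operatorname{St}X=(\mathsf FX,\overline A_{\mathrm{inv}})$.

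**Proposition 4.7** —

1. *A cell $c$ is in $\overline A_{\mathrm{inv}}$ exactly when $|c|$ is invertible, and $\operatorname{St}X$ is a merge-$n$-category.*
2. *The marking $\mathsf FX\to\operatorname{St}X$ is a fibrant replacement.*
3. *The map $\sigma_X\colon X\to\mathsf U\operatorname{St}X$ is an essential acyclic fibration and an acyclic cofibration.*

*Proof.* (1) Let $B$ be the set of cells $c$ with $|c|$ invertible. By Lemma 3.6 it contains $\overline A$, hence all cells of dimension $>n$. If the top cells of a round diagram $d$ are in $B$, then $|d|$ is invertible, by Lemma 1.5(3) applied to $d$ and Lemma 3.5. So $B$ satisfies (a) and (b).

For either marking $\overline A$ or $B$, and for parallel round diagrams $d,d'$, we claim that
$$d\simeq d'\iff|d|\simeq|d'|.\tag{$**$}$$
Indeed, a marked round diagram $h\colon d\to d'$ has $|h|$ invertible, so $|h|$ is equivalent to a marked cell $|d|\Rightarrow|d'|$. Conversely, a marked cell $|d|\Rightarrow|d'|$ lifts by Lemma 4.5(1) to a cell $d\Rightarrow d'$ in $\overline A$.

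Now $|-|$ preserves pastings and units, and inverses can be lifted by Lemma 4.5(1). So, for either marking, $c$ is invertible exactly when $|c|$ is. For $\overline A$ this says that $B=\overline A_{\mathrm{inv}}$. For $B$ it is completeness.

(2) The object $\operatorname{St}X$ is fibrant by Lemma 4.4 and Theorem 3.9. The marking is a pushout of a coproduct of maps $\mathsf{Fm}_U$, so it is a cofibration. Let $c\in B$. Then $|c|$ is equivalent to a marked cell, so by Lemma 4.5(1) and $(**)$, the cell $c$ is equivalent in $(\mathsf FX,\overline A)$ to a cell of $\overline A$. Any map to a fibrant object therefore sends $c$ to a marked cell. Hence the marking is acyclic.

(3) Let $c$ be a cell with boundary $\sigma b$, and choose a cell $w\simeq|c|$ in $X$. Then $\sigma w\simeq c$ by $(**)$. If $c\in B$, then $w$ is invertible, hence marked. So $\sigma_X$ is an essential acyclic fibration, and an equivalence by Theorem 3.12. It is a monomorphism, so it is an acyclic cofibration by (W2). ∎

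**Proposition 4.8** — *Let $Y$ be fibrant in $\mathfrak M_{\mathscr M,n}$, and choose units on $\mathsf UY$. Then the counit $[u,s]\mapsto us$ defines an acyclic fibration $\epsilon_Y\colon\operatorname{St}\mathsf UY\to Y$.*

*Proof.* Let $s\colon U\looparrowright W$ subdivide an atom of positive dimension, and let $u$ have shape $W$. We first show that $us$ is marked exactly when $u$ is invertible.

Choose a cell $w$ and a marked cell $h\colon u\Rightarrow w$. By Lemma 1.11(1), there is a subdivision $s'\colon U\looparrowright\langle W\rangle$ that agrees with $s$ on the boundary. There is also a subdivision
$$t\colon(U\Rightarrow U)\looparrowright(W\Rightarrow\langle W\rangle)$$
that restricts to $s$ and $s'$. By (a), $ht$ is a marked cell $us\Rightarrow ws'$. So $us$ is marked if and only if $ws'$ is. By (a) and (b), this holds if and only if $w$ is marked, that is, if and only if $u$ is invertible.

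Thus $\epsilon_Y$ preserves and reflects marked cells. In particular, it lifts against each $\mathsf{Fm}_U$.

Now let $[b,r]$ be a sphere of shape $\partial U$ in $\operatorname{St}\mathsf UY$, and let $c$ be a cell of $Y$ with boundary $br$. Extend $r$ to a subdivision of atoms $t\colon U\looparrowright V$. By (M), we have $c=vt$ for a cell $v$ with boundary $b$, and $[v,t]$ is a lift of $c$. So $\epsilon_Y$ lifts against $\mathsf FI$, hence against all cofibrations. These include $\mathsf FJ_n$, so $\epsilon_Y$ is an acyclic fibration. ∎

**Theorem 4.9** (Semi-strictification) — *Statements (1)–(5) of the Introduction hold.*

*Proof.* (1) Functors preserve invertibility, and $|\mathsf Ff(c)|=f|c|$. By Proposition 4.7(1), $\mathsf Ff$ is therefore a semi-strict functor $\operatorname{St}X\to\operatorname{St}Y$. The square commutes by the definition of $\sigma$, and Proposition 4.7(3) gives the rest.

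(2) The weak model structures and the Quillen adjunction are Theorems 3.10 and 4.6. By Proposition 4.7(2), the derived unit at a fibrant $X$ is $\sigma_X$, which is an equivalence. Every object of $\mathfrak M_n$ is equivalent to a fibrant one, so the derived unit is always an equivalence.

Every object of $\mathfrak M_n$ is also cofibrant. So the derived counit at a fibrant $Y$ is the composite
$$\mathsf{FU}Y\to\operatorname{St}\mathsf UY\to Y.$$
This is an equivalence by Propositions 4.7(2) and 4.8. We conclude by (W3).

(3) Forgetting the units is fully faithful by the definition of a functor. Its image consists of the fibrant objects, by Theorem 3.9.

(4) Let $g\colon Y\to Y'$ be a morphism of fibrant objects. By (1), $\mathsf{FU}g\colon\operatorname{St}\mathsf UY\to\operatorname{St}\mathsf UY'$ is a semi-strict functor of merge-$n$-categories. Naturality of the counit gives $\epsilon_{Y'}\circ\mathsf{FU}g=g\circ\epsilon_Y$, and both counits are acyclic fibrations by Proposition 4.8.

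(5) Merge-$n$-categories are fibrant by Lemma 4.4 and Theorem 3.9. By (2) and (W3), $\mathsf U$ preserves and reflects equivalences between them. ∎

## References

- [AR94] J. Adámek and J. Rosický. *Locally presentable and accessible categories*. Cambridge University Press, 1994.
- [CH24a] C. Chanavat and A. Hadzihasanovic. Equivalences in diagrammatic sets. arXiv:2410.00123.
- [CH24b] C. Chanavat and A. Hadzihasanovic. Model structures for diagrammatic $(\infty,n)$-categories. arXiv:2410.19053.
- [CH25] C. Chanavat and A. Hadzihasanovic. Semi-strictification of $(\infty,n)$-categories. arXiv:2507.00146.
- [FHM24] S. Fujii, K. Hoshino and Y. Maehara. $\omega$-weak equivalences between weak $\omega$-categories. arXiv:2406.13240.
- [Had19] A. Hadzihasanovic. Weak units, universal cells, and coherence via universality for bicategories. *Theory and Applications of Categories* 34, 2019.
- [Had24] A. Hadzihasanovic. *Combinatorics of higher-categorical diagrams*. arXiv:2404.07273.
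- [Hen18] S. Henry. Regular polygraphs and the Simpson conjecture. arXiv:1807.02627.
- [Hen20] S. Henry. Weak model categories in classical and constructive mathematics. *Theory and Applications of Categories* 35, 2020.
- [LMW10] Y. Lafont, F. Métayer and K. Worytkiewicz. A folk model structure on omega-cat. *Advances in Mathematics* 224, 2010.
- [McC13] J. E. McClure. On semisimplicial sets satisfying the Kan condition. *Homology, Homotopy and Applications* 15, 2013.
- [RS71] C. P. Rourke and B. J. Sanderson. $\Delta$-sets I: homotopy theory. *Quarterly Journal of Mathematics* 22, 1971.
- [Sim98] C. Simpson. Homotopy types of strict 3-groupoids. arXiv:math/9810059.
- [Ste18] W. Steimle. Degeneracies in quasi-categories. arXiv:1702.08696.
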